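# Stability conditions on contracted Kodaira curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider fibers of relatively minimal elliptic surfaces with rational double points. They include all reducible Kodaira curves, and also non-Kodaira fibers of higher-dimensional elliptic fibrations. We prove that the whole stability manifold of such a curve is connected and contractible. It is the universal cover of an explicit hyperplane complement, and its deck transformations come from autoequivalences.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Contractions of (−2)-curves. 4. Stability conditions on $C$. 5. The connected component of $\operatorname{Stab}(C)$. 6. Proof of contractibility.

## 1. Introduction

Bridgeland [Br1] attached a complex manifold of stability conditions to a triangulated category. For a K3 surface he showed that one component covers a period domain, with autoequivalences as deck transformations [Br2].

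Karube [Kar] proved the corresponding theorem for reducible Kodaira curves. He conjectured that his component is simply connected and is preserved by all autoequivalences.

Over a base of dimension at least two, elliptic fibrations have fibers outside Kodaira's list. Such a curve need not lie on any smooth surface. This paper extends Karube's theorem to a class containing such fibers, and proves a strong form of his conjecture for the whole class.

### 1.1. Result

We work over $\mathbb C$. Let $\tilde C=\sum_{i\in I}a_i\tilde\Theta_i$ be a reducible fiber, possibly multiple, of a smooth relatively minimal elliptic surface $\tilde S$. For $J\subsetneq I$, let $\rho:\tilde S\to S$ contract the curves $\tilde\Theta_j$ with $j\in J$. We call the corresponding scheme-theoretic fiber $C\subset S$ a *contracted Kodaira curve*.

Put $O_i=\mathcal O_{\tilde\Theta_i}(-1)$. The Grothendieck group of $D^b(C)$ is
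$$\Lambda=G(C)=G(\tilde C)/\langle [O_j]:j\in J\rangle .$$
It is free, with coordinates the Euler characteristic and the ranks $\operatorname{rk}_i$, $i\notin J$.

The Euler form $\chi$ of $\tilde S$ is symmetric and positive semidefinite on $G(\tilde C)$. Identifying $\Lambda_{\mathbb Q}$ with the orthogonal complement of the $[O_j]$, $j\in J$, gives a form $(-,-)$ on $\Lambda$. Its radical $\Lambda_0$ is rationally spanned by the point class $\delta$ and by $f=\sum a_i[O_i]$. Define
$$\Delta=\{\rho_*\alpha:\chi(\alpha,\alpha)=2\}\setminus\Lambda_0,$$
$$\mathcal P_0^+(C)=\{Z:\Lambda\to\mathbb C\mid Z(\alpha)\ne0\text{ for }\alpha\in\Delta,\ \operatorname{Im}\big(Z(\delta)\overline{Z(f)}\big)>0\}.$$
Let $\operatorname{Auteq}_0(C)$ and $\operatorname{Aut}_{\rm tri}(C)$ consist of the autoequivalences and automorphisms acting trivially on $\Lambda$.

**Theorem 1.1** (Theorems 5.1, 5.3 and 6.5). *Let $C$ be a contracted Kodaira curve.*

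1. *$\operatorname{Stab}(C)$ is connected and contractible.*
2. *The central charge map $\pi:\operatorname{Stab}(C)\to\mathcal P_0^+(C)$ is the universal covering. In particular, $\mathcal P_0^+(C)$ is aspherical.*
3. $\operatorname{Auteq}_0(C)/(\operatorname{Pic}^0(C)\rtimes\operatorname{Aut}_{\rm tri}(C))\cong\pi_1\mathcal P_0^+(C)$.

The case $J=\emptyset$ includes Karube's conjecture. As an example with $J\neq\emptyset$, contracting the central curve of $I_0^*$ gives four concurrent lines in $\mathbb P^3$.

**Remark 1.2.** Let $W\to B$ be a Weierstrass model $v^2=u^3+g_2u+g_3$ over a smooth base of any dimension. Let $Y\to W$ be a projective crepant resolution, flat over $B$. Suppose $\operatorname{ord}_bg_2<4$ or $\operatorname{ord}_bg_3<6$. Then $Y_b$ is an irreducible Kodaira curve or a contracted Kodaira curve (compare [Cat]).

Indeed, for a general curve $T$ through $b$, the surface $W_T$ has rational double points. The surface $Y_T$ is Gorenstein and crepant over it. A nonzero conductor would give a negative discrepancy, so $Y_T$ is normal. It is therefore dominated by the minimal resolution of $W_T$.

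### 1.2. Relation to existing work

The closest work is [Kar], whose results for $\tilde C$ we use in Section 5. Integral curves of genus one are treated in [BK], and surfaces fibered in such curves in [DV]. Autoequivalences of cycles are studied in [Opp].

For exceptional curves of birational contractions, type $A$ is treated in [IUU], with partial resolutions in [Fus]. Restricted root arrangements appear for threefold flops in [HW].

We measure a stability condition by the size of the first cohomology object of a fixed complex. Simplifying a complex through its extreme factors goes back to [IU, BB, BDL]. The Morse theory is that of Bestvina–Brady [BeB], applied to an analogue of the Deligne complex.

Fan, Lee and Li [FLL] give a contractibility criterion for K3 categories using convex mass functions. The preprint [Ope] announces the $K(\pi,1)$ conjecture for Artin groups. We know only its abstract, but its title prompted our search for a height function, and the methods may overlap. We use no result of [FLL] or [Ope].

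### 1.3. Future directions

We do not know whether $\operatorname{Stab}(C)$ is contractible for every connected projective curve. Our proof rests on Proposition 3.2. We have no substitute for it on general nodal curves, or on all Gorenstein curves of genus one.

## 2. Preliminaries

### 2.1. Stability conditions

Write $\operatorname{Hom}^j(E,F)=\operatorname{Hom}(E,F[j])$. We write $E\perp F$ if these groups vanish for all $j$, in both directions. A *brick* is an object with $\operatorname{End}=\mathbb C$ and no negative self-extensions.

Stability conditions $\sigma=(Z,\mathcal P)$ satisfy the support property with respect to the Grothendieck group. We put
$$Z=x+\sqrt{-1}\,y,\qquad \mathcal B=\mathcal P[0,1),\qquad \mathcal W=\mathcal P(0).$$
Thus $\mathcal W$ is the Serre subcategory of $\mathcal B$ on which $y$ vanishes, and it has finite length. Unless stated otherwise, $H^j$ and $D^{\le j}$ refer to $\mathcal B$.

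Local finiteness of walls [Br2, §9] has the following standard consequence.

**(S)** Fix $E$ and $\sigma$. For $\sigma'$ close to $\sigma$, the Harder–Narasimhan (HN) filtration of $E$ is obtained by filtering each $\sigma$-HN factor, inside its category $\mathcal P(\phi)$, with respect to $Z'$.

**Lemma 2.1.** *Fix a bounded t-structure. Let $X\in D^{\ge0}$ and let $G$ be a direct summand of $H^0X$. Suppose $H^jY\perp G$ for $j>k$. Then, for $e=0,1$,*
$$\operatorname{Hom}^e(H^kY,G)\hookrightarrow\operatorname{Hom}^{e-k}(Y,X).$$

*Proof.* Write $Y^{\le k}$ for the truncation. The maps
$$\operatorname{Hom}^e(H^kY,G)\to\operatorname{Hom}^{e-k}(Y^{\le k},G)\to\operatorname{Hom}^{e-k}(Y^{\le k},X)$$
are injective for degree reasons. The middle term equals $\operatorname{Hom}^{e-k}(Y,G)$, so the second map factors through $\operatorname{Hom}^{e-k}(Y,X)$. ∎

A heart is *algebraic* if it has finite length and finitely many simple objects.

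**Theorem 2.2** ([QW]). *A component of a stability manifold is contractible if all its hearts are algebraic and have only finitely many tilts, all algebraic.*

### 2.2. Vectors and posets

We use three standard facts.

**(V)** Let $v_1,\dots,v_r$ have pairwise nonpositive products for a positive semidefinite form, with connected non-orthogonality graph. Then the space of $(c_i)$ with $\sum c_iv_i$ in the radical is zero, or is spanned by a vector with all entries positive.

**(P1)** A map from a space to a poset $P$ is a weak equivalence if the preimage of every $P_{\ge\tau}$ is open and weakly contractible [McC].

**(P2)** Enlarge an upper set $U\subset P$ by adding sets $P_{\ge\tau}$ that are pairwise disjoint outside $U$. Each addition cones off $U\cap P_{\ge\tau}$. It preserves the homotopy type if this intersection is contractible, and adds a contractible component if it is empty.

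## 3. Contractions of (−2)-curves

### 3.1. Lifting objects

All functors are derived. Let $\mathcal K\subset\operatorname{Coh}\tilde C$ be the extension closure of the $O_j$, $j\in J$. By the McKay correspondence it is the module category of a finite-dimensional algebra, a quotient of the preprojective algebra of $J$.

We have $\rho_*\mathcal O_{\tilde C}=\mathcal O_C$. The fibers of $\rho$ have dimension at most one, so a bounded above complex is killed by $\rho_*$ exactly when its cohomology sheaves lie in $\mathcal K$.

**Lemma 3.1.** *Let $M,N\in D^b(\tilde C)$.*

1. *Suppose $\operatorname{Hom}^{<a}(M,\mathcal K)=0=\operatorname{Hom}^{<b}(\mathcal K,N)$. Then $\operatorname{Hom}^i(M,N)\to\operatorname{Hom}^i(\rho_*M,\rho_*N)$ is bijective for $i<a+b-1$ and injective for $i=a+b-1$.*
2. *If $M\perp N$ and each connected component of $J$ is orthogonal to $M$ or to $N$, then $\rho_*M\perp\rho_*N$.*
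3. *There is a triangle $Q\to M\to M'$ with $\rho_*Q=0$, with $Q$ in standard degrees $\le0$, and with $\operatorname{Hom}^{\le0}(\mathcal K,M')=0$.*
4. *For any $a$, every map $E\to\rho_*N$ lifts to a map $E'\to N$ with $\operatorname{Hom}^{<a}(E',\mathcal K)=0$.*

*Proof.* The cone of $\rho^*\rho_*M\to M$ has cohomology in $\mathcal K$, and it has the same maps to shifts of $\mathcal K$ as $M$. In (1) it therefore lies in degrees $\le-a$. In (2) it is supported on components of $J$ orthogonal to $N$. Both claims follow from the long exact sequence.

For (3), take the least $i\le0$ with $\operatorname{Hom}^i(\mathcal K,M)\neq0$. This left exact functor on $\mathcal K$ is represented by an object $T$. By universality, the cone of $T[-i]\to M$ has $\operatorname{Hom}^{\le i}(\mathcal K,-)=0$. Repeat.

For (4), take $E'=(\rho^*E)^{\ge-r}$ with $r\gg0$. ∎

It follows that $D^b(C)$ is the Verdier quotient of $D^b(\tilde C)$ by $\ker\rho_*$. By (3) and (4), every $E$ has a lift $\tilde E$ with
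$$\operatorname{Hom}^{\le0}(\tilde E,\mathcal K)=0=\operatorname{Hom}^{\le0}(\mathcal K,\tilde E).$$

For $\iota:\tilde C\to\tilde S$ there is a triangle $M[1]\to\iota^*\iota_*M\to M$. Hence the first nonzero Ext group of two objects is the same on $\tilde C$ and on $\tilde S$.

### 3.2. The basic inequality

Let $\omega=\omega_S|_C$. It is trivial unless the fiber is multiple, and it is always a torsion point of $\operatorname{Pic}^0(C)$. Call an object *null* if its class lies in $\Lambda_0$.

**Proposition 3.2.** *Suppose one of $E,F$ is fixed by $\otimes\omega$.*

1. *If $\operatorname{Hom}^{\le0}(E,F)=\operatorname{Hom}^{\le0}(F,E)=0$, then $(E,F)\le0$.*
2. *If $E,F$ lie in one heart and $\operatorname{Hom}^{\le1}(E,F)=0$, then $(E,F)\ge0$.*

*In either case, equality implies $E\perp F$.*

*Proof.* Part (2) is (1) applied to $E$ and $F[1]$.

In (1), Lemma 3.1 and Serre duality show that on $\tilde S$ only $\operatorname{Ext}^1$ can be nonzero between $\tilde E$ and $\tilde F$. The same holds between either of them and any $O_j$, $j\in J$. Thus $\chi(\tilde E,\tilde F)\le0$, and the vectors $e=(\chi(\tilde E,O_j))_j$ and $e'=(\chi(\tilde F,O_j))_j$ are nonpositive.

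If $A$ is the Cartan matrix of $J$, then
$$(E,F)=\chi(\tilde E,\tilde F)-e^{\mathsf T}A^{-1}e'.$$
The entries of $A^{-1}$ are positive on each connected component of $J$. This gives the inequality. Equality gives the hypotheses of Lemma 3.1(2). ∎

**Lemma 3.3.**

1. *If an object is fixed by $\operatorname{Pic}^0(C)$, so are its cohomology objects for any bounded t-structure on a thick subcategory containing it.*
2. *A non-null brick has class in $\Delta$ and is fixed by $\operatorname{Pic}^0(C)$.*

*Proof.* (1) Let $A\to E\to B$ be a truncation triangle. By semicontinuity, $\operatorname{Hom}^{\le0}(A\otimes L^{\pm1},B)=0$ for $L$ near the identity. For these $L$, an isomorphism $E\otimes L\cong E$ identifies the two triangles. Such $L$ generate $\operatorname{Pic}^0(C)$.

(2) For general $L$, the pairs $(E,E\otimes L)$ and $(E\otimes L,E\otimes\omega)$ have no negative extensions and have $\dim\operatorname{Hom}\le1$. Lemma 3.1 and Serre duality give $\chi(\tilde E,\tilde E)\le2$. This number is even and positive, so it equals $2$. Hence $\dim\operatorname{Hom}(E,E\otimes L)=1$ near the identity, and $\mathrm{id}_E$ deforms to isomorphisms. ∎

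In Sections 4 and 5.1, Lemma 3.3 supplies the invariance hypothesis in every use of Proposition 3.2.

**Lemma 3.4.** *Let $X\in D^{\ge0}$ have semisimple endomorphism ring and no negative self-extensions. Put $H=H^0X$. Suppose every cohomology object $F$ of $X$ with $\operatorname{Hom}^{\le1}(F,H)=0$ satisfies $F\perp H$. Then $X=H\oplus X'$ with $X'\perp H$.*

*Proof.* We show $H^kX\perp H$ by descending induction on $k\ge1$. For $e\le1$, Lemma 2.1 embeds $\operatorname{Hom}^e(H^kX,H)$ in $\operatorname{Hom}^{e-k}(X,X)$. The latter vanishes unless $e=k=1$. In that case the image consists of endomorphisms that vanish on cohomology. These form a nilpotent ideal, which is zero. ∎

By Proposition 3.2, the hypothesis holds if $H$ is null and fixed by $\otimes\omega$. The dual statement holds for the last cohomology object.

**Lemma 3.5.** *Let $Z_t$, $0\le t\le1$, be a path of charges injective on $\Lambda_{0,\mathbb R}$, lifted to stability conditions for $t<1$. The lift extends to $t=1$ unless, for $t$ arbitrarily close to $1$, there are stable objects of a class $\alpha\in\Delta$ with $Z_1(\alpha)=0$.*

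*Proof.* The set $\Delta$ is finite modulo $\Lambda_0$. Hence for $t$ near $1$ we have $|Z_t(v)|\ge c\|v\|$ uniformly for $v\in\Delta\cup\Lambda_0$ with $Z_1(v)\ne0$. By Lemma 3.3 the support property holds uniformly, and the deformation theorem [Br1, Theorem 7.1] applies. ∎

By the same estimate, the support property is automatic when $Z$ is injective on $\Lambda_{0,\mathbb R}$. In particular, the charges $-\chi+\sum z_i\operatorname{rk}_i$ with $\operatorname{Im}z_i>0$ define a connected set $V(C)$ of stability conditions with $\mathcal P(0,1]=\operatorname{Coh}C$.

## 4. Stability conditions on $C$

We will also need subcategories. So let $D\subset D^b(C)$ be a thick subcategory whose Grothendieck group embeds in $G(C)$. In this section, $\Lambda,\Lambda_0,\Delta$ refer to that subgroup.

Fix $Z_0:\Lambda_0\to\mathbb Q(\sqrt{-1})$, injective on $\Lambda_{0,\mathbb R}$ and not real. Let $\mathcal S$ be a connected component of
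$$\{\sigma\in\operatorname{Stab}(D):Z|_{\Lambda_0}=Z_0\}.$$

### 4.1. Cells

Let $V$ be the space of real linear forms vanishing on $\Lambda_0$. The map $v\mapsto(v,-)$ gives it a Euclidean product $\langle-,-\rangle$.

The imaginary parts $y$ lie in an affine space over $V$. The hyperplanes $y(\alpha)=0$, $\alpha\in\Delta$, form a locally finite periodic arrangement there. Its *faces* are relatively open polytopes, and its vertices have bounded denominators.

A *cell* is a pair $\tau=(\mathfrak f,R_\tau)$, where $\mathfrak f$ is a face and $R_\tau$ is a connected component of the preimage in $\mathcal S$ of the open star of $\mathfrak f$. We say that $\sigma\in R_\tau$ is *over* $\tau$ if $y\in\mathfrak f$.

Write $\tau\le\tau'$ if $\mathfrak f\subset\overline{\mathfrak f'}$ and $R_\tau\supset R_{\tau'}$. The cells form a connected poset $\mathcal D$. Let $V_\tau\subset V$ be the normal space of $\mathfrak f$.

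**Lemma 4.1.**

1. *The categories $\mathcal W$ and $\mathcal P(0,1)$ are constant along a path on which $y$ stays in one face. A path of charges of this kind lifts if $x$ stays positive on $\mathcal W$.*
2. *For $y_0\in\overline{\mathfrak f}$, the number $y_0(H^j_\sigma E)$ is nonnegative and independent of $\sigma\in R_\tau$.*

*Proof.* In (1), the signs of $y$ on $\Delta\cup\Lambda_0$ are constant. By (S), membership in $\mathcal W$ is then both open and closed. An object could leave $\mathcal P(0,1)$ only by acquiring an HN factor of phase $0$ or $1$. That factor would have had the same phase all along, which is impossible. Lifting follows from Lemma 3.5.

In (2), $y_0$ is nonnegative on the stable objects of $\mathcal B$ and vanishes on $\mathcal W$. Now use (S). ∎

Choose $y_0\in\mathfrak f$ and put
$$\mathcal N_\tau=\{E:y_0(H^jE)=0\text{ for all }j\}.$$
Every $\sigma\in R_\tau$ restricts to this thick subcategory. For $\sigma$ over $\tau$, the restricted heart is $\mathcal W$.

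By Proposition 3.2, the non-null simple objects of $\mathcal W$ have pairwise nonpositive products, so there are finitely many. They are orthogonal to the null simple objects. Their connected classes under non-orthogonality generate indecomposable direct factors of $\mathcal N_\tau$, which we call *blocks*. The remaining factor consists of null objects.

For $\theta\in V_\tau$, let $\sigma_\theta$ be the deformation with charge $Z+\sqrt{-1}\,\epsilon\theta$, where $\epsilon>0$ is small. For $H\in\mathcal B$, put
$$d_H(\theta)=\max\{\theta(H'):H'\subset H,\ H/H'\in\mathcal W\}.$$
Only finitely many classes occur here.

### 4.2. Tilting over a cell

**Lemma 4.2.** *Let $\sigma$ be over $\tau$, and let $\mathcal T\subset\mathcal W$ be a torsion class contained in the sum of the blocks. One of the following holds.*

(a) *Finitely many simple tilts lead to a stability condition over $\tau$ with $\mathcal W'=\langle\mathcal T^\perp,\mathcal T[-1]\rangle$.*

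(b) *$\mathcal T$ contains infinitely many classes of $\Delta$, and there is a nonzero $\theta\in V_\tau$ such that:*

- *an object of $\mathcal W$ lies in $\mathcal T$ if $\theta$ is positive on all its nonzero quotients;*
- *$d_H(\theta)\le0$ whenever $H\in\mathcal B$ and $\operatorname{Hom}(\mathcal T,H)=0$.*

*Proof.* We may take $x$ generic. Let $T$ be a non-null simple object. Deform $x$ to $x-t(T,-)$. This does not decrease its value on any other simple object.

At $t_0=x(T)/(T,T)$, the charge vanishes only on multiples of $[T]$. Pass around this point by adding $\epsilon e^{\pi\sqrt{-1}s}(T,-)$, $0\le s\le1$. This path lifts to $R_\tau$. On $\mathcal N_\tau$, the heart $\mathcal P(-\frac12,\frac12]$ changes only when $T$ crosses phase $\frac12$. So the endpoint is over $\tau$ and has $\mathcal W'=\langle T^\perp,T[-1]\rangle$.

Suppose we have reached the tilt at a torsion class $\mathcal T_n\subsetneq\mathcal T$, starting with $\mathcal T_0=0$. Then $\mathcal T\cap\mathcal T_n^\perp$ is a nonzero torsion class in the new heart. Choose a simple object $T_n$ in it and tilt again. The real parts satisfy
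$$x_{n+1}=x_n-c_n(T_n,-),\qquad c_n>0.$$
If the process stops, we have (a).

Otherwise the classes $[T_n]$ are distinct, because $x_m(T_n)$ changes sign exactly after $m=n$. By local finiteness, $(x_n)$ is unbounded. Let $\theta$ be a limit point of $(x_0-x_n)/|x_0-x_n|$.

Suppose $\theta$ is positive on all nonzero quotients of $Q\in\mathcal W$. Then some $x_n$ is negative on all of them. Since $x_n$ is positive on $\mathcal T_n^\perp$, we get $Q\in\mathcal T_n$.

Finally, take $H'$ minimal among the subobjects attaining $d_H(\theta)$. The preceding paragraph applies to its largest quotient in $\mathcal W$. Hence $\operatorname{Hom}(H',T_i)=0$ for large $i$. Also $\operatorname{Hom}(T_i,H')=0$, so $(T_i,H')\le0$. Thus $(x_0-x_n)(H')$ is bounded above, and $\theta(H')\le0$. ∎

### 4.3. The height function

**Definition 4.3.** A *test object* is a finite sum $X=\bigoplus X_i^{m_i}$ of nonisomorphic, pairwise Hom-orthogonal, non-null bricks such that:

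- $X$ lies in a bounded heart $\mathcal A$ whose phases are bounded below for each stability condition;
- the $[X_i]$ span $\Lambda_{\mathbb Q}/\Lambda_{0,\mathbb Q}$, and their non-orthogonality graph is connected;
- some combination $\sum b_i[X_i]$, with all $b_i>0$, is null and has $y\ne0$.

We choose the $m_i$ so that $y(X)$ is nonconstant on every edge of the arrangement.

The heart $\operatorname{Coh}C$ and its tilts satisfy the boundedness condition. Indeed, every sheaf is an iterated extension of points and sheaves $\rho_*\mathcal O_{\tilde\Theta_i}(k)$. These lie in the extension closure of finitely many objects.

**Lemma 4.4.** *Let $\mathcal A$ be any bounded heart containing $X$. Let $Y$ be a brick fixed by $\operatorname{Pic}^0(C)$, with $\operatorname{Hom}^{<0}(Y,X)=0$. Then either $Y\in D_{\mathcal A}^{\le1}$, or $Y$ is null and lies in a shift of $\mathcal A$.*

*Proof.* Suppose the last cohomology object $F$ of $Y$ has degree at least $2$. Lemma 2.1 and Proposition 3.2 give $(F,X_i)\ge0$ for all $i$. Since $\sum b_i(F,X_i)=0$, the object $F$ is null. The dual of Lemma 3.4 splits it off from $Y$. ∎

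For $1\le m\le\infty$, let
$$\Sigma=\{\sigma\in\mathcal S:X\in\mathcal P(-m,1)\}.$$
Let $K$ be the set of cells having a point of $\Sigma$ over them. For $\sigma\in\Sigma$, put $H=H^0X$.

By Lemma 4.1, a stability condition over a cell of $K$, or over one of its faces, lies in $\Sigma$ exactly when
$$\operatorname{Hom}^{<0}(\mathcal W,X)=0,\qquad\operatorname{Hom}^{\le-m}(X,\mathcal W)=0.\tag{4.1}$$
So the tilts of Lemma 4.2 preserve $\Sigma$ if $\operatorname{Hom}(\mathcal T,X)=0$.

**Lemma 4.5.** *$K$ is closed under taking faces.*

*Proof.* Let $\sigma'\in\Sigma$ be over $\tau'\ge\tau$, with $x'$ generic, and let $y_0\in\mathfrak f$. Put $\theta=y'-y_0$. There is a constant $c$ with $x'\ge-cy'$ on all subobjects of $H$.

Replace $x'$ by $x=x'+M\theta$, with $M>c$ generic. Then move $y'$ linearly to $y_0$. The heart is constant until the endpoint $\sigma$.

An HN factor of $X$ of phase $1$ for $\sigma$ would be a subobject of the original $H$ with $y_0=0$ and $x<0$. Our choice of $M$ excludes this.

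Suppose $X$ has an HN factor $F[-m]$ with $F\in\mathcal W$. Since $\sigma_\theta\in\Sigma$, we have $\theta\ge\mu x$ on the torsion class generated by $F$, for some $\mu>0$. As $\theta$ is bounded on $\Delta$, Lemma 4.2(a) applies to this class. Moreover $\operatorname{Hom}(F,X)=0$, because $\operatorname{Hom}^{-m}(X,X)=0$. The tilt satisfies (4.1). ∎

On each closed cell of $K$, define the *height*
$$h(y)=y(H)\ge0.$$
These affine functions are well defined and agree on common faces, by Lemma 4.1. Their values at vertices form a discrete set. By (S), the derivative of $h$ towards $\sigma_\theta$ is $d_H(\theta)$.

Call a cell *flat* if $h$ is constant on it. Let $L_\tau$ be the set of $\tau'>\tau$ in $K$ for which $h$ decreases in some direction of $V_\tau$ pointing into the closure of $\tau'$.

**Proposition 4.6.** *Let $\tau$ be a maximal flat cell with $L_\tau=\emptyset$. Then some $\sigma\in\Sigma$ over $\tau$ has $H=0$ or $H=X$.*

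*Proof.* The assumptions give
$$d_H(\theta)>0\quad\text{for all }\sigma\in\Sigma\text{ over }\tau\text{ and all }0\ne\theta\in V_\tau.\tag{4.2}$$

Let $\mathcal T$ consist of the objects of $\mathcal W$ that lie in the sum of the blocks and have no nonzero map to $X$. By (4.2), Lemma 4.2(a) applies. Call the resulting tilt a *round*, and repeat it.

Consider $Y$ in the sum of the blocks with $\operatorname{Hom}^{<0}(Y,X)=0$. If its last cohomology object has positive degree, that object lies in $\mathcal T$, and a round lowers this degree. By Lemma 4.4, all non-null bricks of this kind initially lie in one $D^{\le N}$. After $N$ rounds they lie in $D^{\le0}$.

Now every non-null simple object $T$ of $\mathcal W$ embeds in $H$. Otherwise $Y=T[-1]$ would be a counterexample.

Since $\tau$ is flat, the forms $(H',-)$, for $H/H'\in\mathcal W$, lie in $V_\tau$. By (4.2), zero is in the interior of their convex hull. So there is a null object
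$$M=H\oplus H'_1\oplus\dots\oplus H'_r .$$
Enlarging the $H'_i$ by null objects, we may assume that each $H/H'_i$ lies in the sum of the blocks.

Suppose $F\in\mathcal B$ has $\operatorname{Hom}^{\le1}(F,H)=0$. All simple factors of $H/H'_i$ embed in $H$, so $\operatorname{Hom}(F,H/H'_i)=0$. Hence $\operatorname{Hom}^{\le1}(F,M)=0$. If $F$ is a cohomology object of $X$, Proposition 3.2 gives $F\perp M$, and thus $F\perp H$.

Lemma 3.4 and the connectedness condition in Definition 4.3 finish the proof. ∎

**Corollary 4.7.** *The heart of some $\sigma\in\mathcal S$ contains a shift of $X$.*

*Proof.* Shift $X$ and choose $m<\infty$ so that $\Sigma\neq\emptyset$. Apply Proposition 4.6 to a maximal flat cell on which $h$ takes its minimum value. If $H=X$, we are done. Otherwise $X[1]\in\mathcal P(1-m,1)$, and we use induction on $m$. ∎

## 5. The connected component of $\operatorname{Stab}(C)$

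### 5.1. Connectedness

We use the following consequence of $\dim C=1$. If a heart contains $\mathcal O_p[k]$, then near $p$ its objects have cohomology sheaves only in degrees $-k-1$ and $-k$. Moreover, the former sheaf has no section supported at $p$.

**Theorem 5.1.** *$\operatorname{Stab}(C)$ is connected, and $\operatorname{Im}(Z(\delta)\overline{Z(f)})>0$ on it.*

*Proof.* Let $Z$ be injective on $\Lambda_{0,\mathbb R}$. It suffices to show that the sign is positive and that $\sigma$ is connected to $V(C)$. Indeed, a degenerate charge would have charges of both signs nearby.

Suppose first that $C$ is irreducible. All objects are null, so every point is semistable by Lemma 3.4. The phases of points differ by even integers, so they agree by the observation above. Points are stable because $\delta$ is primitive. The same observation then shows that $\sigma\in V(C)\cdot\widetilde{\mathrm{GL}}{}^+(2,\mathbb R)$.

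Now let $C$ be reducible. Choose a component $\Theta_0$ such that the union of the others is connected. Their strict transforms lie in one connected component of $\bigcup_{i\neq0}\tilde\Theta_i$. This is an ADE configuration; let $\Gamma$ be its fundamental cycle.

The objects $\omega_\Gamma[1]$ and $O_i$, for $\tilde\Theta_i\subset\Gamma$, are the simple perverse sheaves on $\Gamma$ [VdB]. Every point of $\Gamma$ is an iterated extension involving all of them. By Lemma 3.1 and (V), their nonzero images under $\rho_*$ form a test object $X$, lying in a tilt of $\operatorname{Coh}C$.

*Every bounded heart containing $X$ that comes from a stability condition contains all points.* This is clear for points of $\rho(\Gamma)$. Any other point is orthogonal to $X$, so it lies in a shift of the heart by Lemma 4.4. The shift is even because $y(\delta)>0$. It is therefore constant along $C$, and so it is zero.

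Normalize $Z(\delta)=\sqrt{-1}$ and $Z(f)=\pm1$, and apply Corollary 4.7. After a rotation and a perturbation, $X\in\mathcal P(0,1)$ and $y$ is injective on $\Lambda$. By Lemma 3.5 we can then deform $x$ linearly to $\pm\sum\operatorname{rk}_i$, with the same sign and without changing the heart.

For some $\epsilon>0$, all points lie in $\mathcal P(\epsilon,1-\epsilon)$. Hence $\mathcal P(-\epsilon,\epsilon)$ consists of pure sheaves.

If the sign is negative, this category is zero. The support property then makes $\mathcal B$ a length category, so its simple objects form a basis of $\Lambda$. Since $D^b(C)$ is indecomposable, Proposition 3.2 and (V) give $\operatorname{rank}\Lambda_0\le1$. This is false.

So the sign is positive. A proper nonzero subobject of $\mathcal O_p$ in $\mathcal B$ is a sheaf of positive rank, and has phase less than $\frac12$. Thus all points are stable of phase $\frac12$. The observation above gives $\mathcal P(-\frac12,\frac12]=\operatorname{Coh}C$, as required. ∎

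### 5.2. The covering property

We use the following results of [Kar, Proposition 5.5, Theorem 5.11 and its proof]. They apply to all of $\operatorname{Stab}(\tilde C)$, by Theorem 5.1 with $J=\emptyset$.

**(K)** The map $\operatorname{Stab}(\tilde C)\to\mathcal P_0^+(\tilde C)$ is a covering, and $\operatorname{Auteq}_0(\tilde C)$ acts transitively on its fibers. Restricted spherical twists move every stability condition into the closure of $V(\tilde C)\cdot\widetilde{\mathrm{GL}}{}^+(2,\mathbb R)$.

**Proposition 5.2.** *Let $\sigma\in\operatorname{Stab}(C)$ have rational charge. Let $\lambda$ be a rational linear form on $G(\tilde C)$ that vanishes on the radical and is positive on the $O_j$, $j\in J$. For small $\epsilon>0$ there is $\tilde\sigma\in\operatorname{Stab}(\tilde C)$ with*
$$\tilde Z=Z\rho_*-\epsilon\lambda,\quad \mathcal K\subset\tilde{\mathcal P}(1),\quad\rho_*\tilde{\mathcal P}(1)=\mathcal P(1),\quad\rho_*\tilde{\mathcal P}(0,1)\subset\mathcal P(0,1).$$

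*Proof.* Use the t-structure with heart $\mathcal P(0,1]$, and define
$$\tilde D^{\le0}=\{M:\rho_*M\in D^{\le0},\ \operatorname{Hom}^{<0}(M,\mathcal K)=0\},$$
$$\tilde D^{\ge0}=\{M:\rho_*M\in D^{\ge0},\ \operatorname{Hom}^{<0}(\mathcal K,M)=0\}.$$
Lemma 3.1(1) gives orthogonality. To truncate $M$, lift the truncation of $\rho_*M$ by Lemma 3.1(4), and apply Lemma 3.1(3) to the cone. We obtain a bounded heart containing $\mathcal K$ as a Serre subcategory, with quotient $\mathcal P(0,1]$.

By representability, each object of this heart has a largest subobject and a largest quotient in $\mathcal K$. The heart $\mathcal P(0,1]$ is noetherian because $Z$ is discrete [AP, Proposition 5.0.1]. So the new heart is noetherian, and its objects with $y=0$ have finite length.

The simple objects with $y=0$ are bricks, so $\lambda$ is bounded on them by Lemma 3.3. Hence $\tilde Z$ is a stability function for small $\epsilon$. HN filtrations exist because $y$ is discrete, and the support property is automatic. The remaining assertions follow by lifting subobjects. ∎

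**Theorem 5.3.** *The map $\pi:\operatorname{Stab}(C)\to\mathcal P_0^+(C)$ is a Galois covering with group $\operatorname{Auteq}_0(C)/(\operatorname{Pic}^0(C)\rtimes\operatorname{Aut}_{\rm tri}(C))$.*

*Proof.* Suppose $Z(\rho_*\alpha)=0$ with $\chi(\alpha,\alpha)=2$ and $\rho_*\alpha\in\Delta$. We may assume that $Z$ is rational. Modulo the radical, $\alpha$ is independent of the $[O_j]$, so we can choose $\lambda(\alpha)=0$. Then $\tilde Z(\alpha)=0$, contradicting (K). Thus $\pi$ lands in $\mathcal P_0^+(C)$, and it is a covering by Lemma 3.5.

Two stability conditions with the same rational charge have lifts with the same charge. By (K), an element of $\operatorname{Auteq}_0(\tilde C)$ takes one lift to the other. It preserves $\mathcal K$, which is the part of either heart where $Z\rho_*$ vanishes. It therefore descends to $D^b(C)$.

Finally, an autoequivalence fixing a point of $V(C)$ preserves $\operatorname{Coh}C$. It is then the composite of an automorphism and a line bundle twist, as in [Kar]. Conversely, such functors fix $V(C)$ when they act trivially on $\Lambda$. ∎

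Connectedness shows that every stability condition is fixed by $\otimes\omega$. From now on, before applying Proposition 3.2, we replace an object by the direct sum of its $\omega$-twists when necessary. A null simple object of $\mathcal W$ and its twists generate a direct factor of $\mathcal N_\tau$, which we call a *null block*.

### 5.3. Blocks and supports

Let $C$ be reducible. Let $\mathcal S$ be the component meeting $V(C)$ for the normalization
$$Z(\delta)=-1,\qquad Z(f)=\sqrt{-1}.\tag{5.1}$$

For rational $\sigma\in\mathcal S$, Proposition 5.2 and (K) provide a *geometric model*. It is a functor $q=\rho_*\Phi$, where $\Phi\in\operatorname{Auteq}(\tilde C)$ preserves $\chi,\delta,f$, such that $\Phi^{-1}\tilde\sigma$ has all points in phase $1$ and all sheaves in phases $[0,1]$.

Write $y\circ q=\sum\eta_l\operatorname{rk}_l$, with $\eta_l\ge0$. Then
$$y(H^j(qM))=\sum_l\eta_l\operatorname{rk}_l\mathcal H^j(M).\tag{5.2}$$
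The same formula holds for every $y$ in the closure of the face.

Let $X$ be a test object. Call a block, null or not, *full* if its simple objects embed in $H$. Call it *void* if it is not full and $H$ is the direct sum of an object in the block and an object orthogonal to it. The existence of such a decomposition depends only on $H$ modulo $\mathcal N_\tau$.

**Lemma 5.4.**

1. *In each block, a combination of all the simple objects with positive coefficients is null.*
2. *If $L_\tau=\emptyset$, then for some $\sigma\in\Sigma$ over $\tau$ every block, null or not, is full or void.*

*Proof.* (1) In a geometric model, a non-null simple object of phase $1$ is non-orthogonal to some point. That point lies in the same block, so by (V) it has this object as a simple factor. Apply $q$ and project to the given block.

(2) Suppose a null block is not full. The kernel of the map from $H$ to its largest quotient in that block is orthogonal to the block, by Proposition 3.2(1). So the block is void.

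In each other block, perform the rounds of Proposition 4.6. They make it full unless Lemma 4.2(b) occurs. Suppose it does, with direction $\theta$. We may take $\sigma$ and $\theta$ rational. Use a geometric model for $\sigma_\theta$. Let $\eta'_l$ and $\eta_l$ be the coefficients of its imaginary part and of $y$, respectively. Choose $i$ with $\eta'_i>0=\eta_i$.

In the model, objects of phase $1$ lie in degrees $-1,0$, have pure $\mathcal H^{-1}$, and do not contain $\tilde\Theta_i$ in their support. Hence $\mathcal O_{\tilde\Theta_i}(-n)$ has no HN factor of integer phase. Its image $E_n\in\mathcal N_\tau$ has rank one, so it is $\sigma_\theta$-stable. Its phase is positive and tends to $0$.

We have $\mathcal W=\mathcal N_\tau\cap\mathcal P_{\sigma_\theta}(-\frac12,\frac12)$. So for large $n$, the object $E_n$ lies in $\mathcal W$ and $\theta$ is positive on its nonzero quotients. Therefore it lies in our block, and $\operatorname{Hom}(E_n,X)=0$.

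Let $r_l$ be the rank along $\tilde\Theta_l$ of $\mathcal H^0$ of a lift of $H^0_{\sigma_\theta}X$ to the heart of the model. Then $r_i=0$. Otherwise $\mathcal O_{\tilde\Theta_i}(-n)$ would embed in this sheaf, and by (5.2) it would give a nonzero map $E_n\to X$.

Let $\Gamma$ be the connected component of $\bigcup_{\eta_l=0}\tilde\Theta_l$ containing $\tilde\Theta_i$. Let $\xi$ be the rational cycle on $\Gamma$ with $-\xi\cdot\tilde\Theta_l=\delta_{il}$ for $\tilde\Theta_l\subset\Gamma$. All its coefficients are positive.

The form $\chi(\xi,-)$ descends to a direction in $V_\tau$, pointing into the closed cell of $\sigma_\theta$. The derivative of $h$ in this direction is
$$r_i-\sum_{\eta_l>0}(\xi\cdot\tilde\Theta_l)\,r_l .$$
It is nonnegative because $L_\tau=\emptyset$. Hence $r_l=0$ for every component outside $\Gamma$ that meets $\Gamma$.

A lift of $H$ therefore splits into a part supported on $\Gamma$ and a part supported away from $\Gamma$. By Lemma 3.1(2), their images remain orthogonal, and the second is orthogonal to our block. So the block is void. ∎

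## 6. Proof of contractibility

We treat two cases together.

**Case I.** $D$ is a block from Section 5.3. By Lemma 5.4(1) and (V), its simple classes are independent and its radical has rank one. We take for $\mathcal S$ the normalized component containing the restriction of $\sigma$, rotated so that null classes have imaginary charge. The $X_i$ are the simple objects.

**Case II.** $D=D^b(C)$ with $C$ reducible, $\mathcal S$ is as in (5.1), and $X_i=\rho_*O_i$ for $i\notin J$.

In Case I there are no null blocks. Only finitely many elements of $\Delta$ vanish on a given face, so Lemma 4.2(b) never occurs. Thus Lemma 5.4(2) holds with all blocks full.

From now on we take $m=\infty$.

**Lemma 6.1.** *For each block $b$ of $\mathcal N_\tau$, let $\mathcal S_b$ be the normalized component receiving the restrictions from $R_\tau$. Every point of $\prod\mathcal S_b$ with real charges is induced by a stability condition over $\tau$. If all $\mathcal S_b$ are contractible, then so is $R_\tau$.*

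*Proof.* Let $\mathcal R$ be the space of tuples $(Z,(\sigma_b))$, where $Z$ is normalized, extends the charges of the $\sigma_b$, and has $y$ in the star of $\mathfrak f$.

Without the last condition, this is an affine bundle over $\prod\mathcal S_b$. Fix $y_0\in\mathfrak f$. The maps $y\mapsto y_0+t(y-y_0)$, $0<t\le1$, act on this bundle, preserve $\mathcal R$, and push any compact set into $\mathcal R$. So $\mathcal R\simeq\prod\mathcal S_b$.

The local homeomorphism $R_\tau\to\mathcal R$ lifts paths by Lemma 3.5. Indeed, a stable object whose charge tended to zero would lie in a block, contradicting the support property there. So it is a covering of a connected space, and both claims follow. ∎

### 6.1. Descending links

Fix $\tau\in K$ and $y_0\in\mathfrak f$. For $\tau'>\tau$ in $K$, consider the closed cone of directions $\theta\in V_\tau$ pointing into $\tau'$. Let $s(\tau')$ be the minimum on this cone of
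$$\theta(H)+\tfrac12|\theta|^2,$$
where $H$ is computed over $\tau'$. Then $L_\tau=\{s<0\}$.

Call $\tau'\in L_\tau$ *critical* if the unique minimizer lies in the relative interior of its cone.

**Proposition 6.2.** *There is at most one critical cell $\tau_1$ with $L_{\tau_1}=\emptyset$.*

*Proof.* Let $\tau_1,\tau_2$ be two such cells, with minimizers $\theta_i$. Choose $\sigma_i$ over $\tau_i$ as in Lemma 5.4(2), with $y_i=y_0+\epsilon\theta_i$.

Subscripts $i$ refer to $\sigma_i$. Write $\mathcal N_i=\mathcal N_{\tau_i}$, and let $\mathcal V_i$ be the sum of its void blocks. Let $G_i$ be obtained from $H^0_iX$ by removing the summands in $\mathcal V_i$. Then $G_i\perp\mathcal V_i$.

Since $L_{\tau_i}=\emptyset$, some rational convex combination $w_i$ of classes of subobjects $G'\subset G_i$, with $G_i/G'\in\mathcal W_i$, is killed by $V_{\tau_i}$. The void summands can be omitted here because their contribution to such a combination is null. Criticality now gives
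$$\theta(w_i)=-\langle\theta,\theta_i\rangle\ \ (\theta\in V_\tau),\qquad (F,w_i)=-y_i(F)/\epsilon\ \ (F\in\mathcal N_\tau).\tag{6.1}$$

*Step 1. Suppose $\operatorname{Hom}^{<0}(Y,X)=0$ and $H^j_iY\in\mathcal N_\tau$ for $j\ge2$. Then $H^j_iY\in\mathcal V_i$ for $j\ge2$, and $\operatorname{Hom}(Y,G')\to\operatorname{Hom}(Y,X)$ is injective.*

Use descending induction on $j$, and put $F=H^j_iY$. Lemma 2.1 gives $\operatorname{Hom}^{\le1}(F,G_i)=0$. The quotient $G_i/G'$ lies in full blocks, so $\operatorname{Hom}^{\le1}(F,G')=0$ as well.

Thus $(F,w_i)\ge0$, and (6.1) gives $F\in\mathcal W_i$. Since $F$ has no map to $G_i$, it lies in $\mathcal V_i$.

Lemma 2.1 next gives $\operatorname{Hom}(H^1_iY,G_i)=0$, hence $\operatorname{Hom}(H^1_iY,G_i/G')=0$. This proves injectivity for $Y^{\le1}$. It follows for $Y$ because $Y^{\ge2}\perp G'$.

By Lemma 4.1(2), Step 1 applies for $\sigma_1$ to every $Y\in D_2^{\le0}$, and vice versa.

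*Step 2. We have $\theta_1=\theta_2$.*

Let $G'\subset G_1$ occur in $w_1$. Injectivity in Step 1 shows that $G'\in D_2^{\ge0}$ and $H_2^0G'\subset H_2^0X$. Also $H_2^jG'\in\mathcal V_2$ for $j\ge2$. Therefore
$$y_2(G')=y_2(H_2^0G')-y_2(H_2^1G')\le y_2(H^0_2X)=y_2(w_2).\tag{6.2}$$
We average over $G'$, using $y_0(w_1)=y_0(w_2)$ and (6.1). This gives $|\theta_2|^2\le\langle\theta_1,\theta_2\rangle$. By symmetry, $\theta_1=\theta_2$.

Write $y=y_1=y_2$. Equality holds in (6.2), so $G'\cong G_2$ modulo $\mathcal N_2$.

*Step 3. We have $\mathcal V_2\subset\mathcal N_1$, and symmetrically $\mathcal V_1\subset\mathcal N_2$.*

Let $M$ be a direct sum of these $G'$ whose class is a positive multiple of $w_1$. By Step 2, $M=M'\oplus M''$ with $M'\perp\mathcal V_2$ and $M''\in\mathcal V_2$. By (6.1), $(M'',M'')=(M'',M)=0$. So $M''$ is null.

Let $E\in\mathcal N_\tau$ be orthogonal to $M'$, and let $F$ be its last $\sigma_1$-cohomology object. Then $\operatorname{Hom}^{\le1}(F,M')=0$. Proposition 3.2 and (6.1) give $y(F)=0$ and $F\perp M'$. Truncating and repeating shows that $E\in\mathcal N_1$.

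*Step 4. For $E\in\mathcal B_1$ and $j\ne0$, we have $y(H_2^jE)=0$.*

For $j\ge2$, this is Step 1.

For $j\le-2$, let $A\to E$ be the $\sigma_2$-truncation in degrees $\le-2$. This map factors through the $\sigma_1$-truncation of $A$ in degrees $\ge0$. That object lies in $\mathcal V_1\subset\mathcal N_2$, by Step 1 applied to $A[-2]$. This proves the claim for $|j|\ge2$. The same holds with the indices exchanged.

Now let $A\to E\to B$ be the $\sigma_2$-truncation with $A$ in degrees $\le-1$. The bounds just proved and the long exact sequence give $y(H_1^jA)=0$ for $j\ne0$. So $0\le y(A)=-y(H_2^{-1}E)$. The case $j=1$ is dual.

In particular, $\mathcal N_1=\mathcal N_2$.

*Step 5. We may change $\sigma_1$ over $\tau_1$ so that $\mathcal W_1=\mathcal W_2$.*

In Case I all blocks are full. Both aisles in $\mathcal N_1$ then equal $\{Y:\operatorname{Hom}^{<0}(Y,X)=0\}$.

In Case II, apply Corollary 4.7 in each block, with the simple objects of $\mathcal W_2$ as test object. By Lemma 6.1, we can arrange that $\mathcal W_{2,b}=\mathcal W_{1,b}[k_b]$ in every block $b$. For null blocks this holds automatically, by Lemma 3.4.

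Each $k_b$ is even, because both hearts contain null objects and $Z$ is fixed on $\Lambda_0$. Suppose some $k_b\neq0$. By symmetry, assume $k_b\ge2$.

For $E\in\mathcal B_1$, we then have $\operatorname{Hom}^{\le1}(\mathcal W_{1,b},H_2^0E)=0$. So the negative $\sigma_1$-truncation of $H_2^0E$, which lies in $\mathcal N_1$, has no component in $b$. It follows that $E'=H_1^0H_2^0E$ satisfies $\operatorname{Hom}^{\le1}(\mathcal W_{1,b},E')=0$.

Proposition 3.2 and Lemma 5.4(1) show that $E'$ is orthogonal to $b$. But $E'\cong E$ modulo $\mathcal N_1$. Thus $b$ is a proper direct factor of $D^b(C)$, which is impossible. Hence all $k_b$ vanish.

Steps 4 and 5 give $\mathcal B_1=\mathcal B_2$. Indeed, a cohomology object in $\mathcal W_1$ in an extreme nonzero degree would produce a negative extension in $\mathcal B_1$. By Lemma 4.1, the segment between the two real parts joins $\sigma_1$ to $\sigma_2$. So $\tau_1=\tau_2$. ∎

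**Proposition 6.3.** *Every $L_\tau$ is empty or contractible.*

*Proof.* We use descending induction on $\dim\tau$.

The function $s$ takes finitely many values. Indeed, the minimizers are projections of integral vectors to finitely many rational subspaces, and they are bounded because $h\ge0$.

Build $L_\tau$ in order of increasing $s$. Each new cell lies above a unique critical cell $\tau_1$ with the same value of $s$. By convexity, the part of $K_{\ge\tau_1}$ already present is $L_{\tau_1}$.

By induction and (P2), $L_\tau$ is homotopy equivalent to the discrete set of critical cells with $L_{\tau_1}=\emptyset$. Apply Proposition 6.2. ∎

### 6.2. Completion of the proof

**Proposition 6.4.** *In both cases $\mathcal D$ is contractible, and no nonzero even shift preserves $\mathcal S$.*

*Proof.* Write $K(X)$ for $K$, and filter it by the minimum of $h$ on closed cells.

The part where this minimum is zero retracts to the cells on which $h$ vanishes. By Proposition 4.6 and Lemma 4.5, these cells form $K(X[1])$. The alternative $H=X$ is excluded here because $y(\sum b_i[X_i])\neq0$.

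Now consider a positive level. Suppose a flat cell has empty $L$. A maximal flat cell above it also has empty $L$, so $h=y(X)$ there by Proposition 4.6. By our choice of the $m_i$, that cell is a vertex. Call such a vertex *terminal*. It has no larger flat cell, so it contributes a new contractible component.

Every other flat cell has contractible $L$. Add the sets $K_{\ge\tau}$ for these cells in order of decreasing dimension. The attaching set of $\tau$ is obtained from $L_\tau$ by the earlier additions for larger flat cells. It is therefore contractible, by induction and (P2).

Thus, up to homotopy, $K(X)$ is $K(X[1])$ together with one isolated point for each terminal vertex.

The poset $\mathcal D=\bigcup_kK(X[-k])$ is connected. So there is at most one terminal vertex among all shifts of $X$, and $\mathcal D$ is contractible if there is one. Both assertions follow once we find one.

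Normalize $\sum b_iy(X_i)=1$. In both cases, every $y$ in the simplex $\{y(X_i)>0\}$ is realized by some $\sigma\in\mathcal S$ with $X\in\mathcal P(0,1)$. Let $\tau$ be a vertex in the closure of this region at which $y(X)$ takes its minimum $c=\min_i m_i/b_i$. Then $H^jX\in\mathcal N_\tau$ for $j\ne0$.

Suppose $L_\tau\ne\emptyset$. Take a critical cell $\tau_1$ with least $s$, so that $L_{\tau_1}=\emptyset$. Step 1 above, with $Y=X$, gives $y_1(H_1^jX)=0$ for $j\ge2$. Hence
$$h(y_1)\ge\sum_im_i\max(0,y_1(X_i))\ge c,$$
contradicting $s(\tau_1)<0$. So $L_\tau=\emptyset$, and $\tau$ is terminal. ∎

**Theorem 6.5.** *$\operatorname{Stab}(C)$ is contractible.*

*Proof.* For irreducible $C$, the proof of Theorem 5.1 gives $\operatorname{Stab}(C)\cong\widetilde{\mathrm{GL}}{}^+(2,\mathbb R)$. Assume that $C$ is reducible.

Consider a block of a cell in Case I. By (V), its simple classes are independent and its form is positive definite. It has finitely many possible stable classes, so every heart in $\mathcal S_b$ is algebraic.

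By Lemma 6.1, such a heart occurs over the cell. By Lemma 4.2, each of its torsion classes is reached by a bounded number of simple tilts, since the successive classes $[T_n]$ are distinct. Theorem 2.2 shows that $\mathcal S_b$ is contractible.

By Lemma 6.1, every $R_\tau$ in Case I is contractible. Apply (P1) to the map $\mathcal S\to\mathcal D$ sending a stability condition to its cell. By Proposition 6.4, $\mathcal S$ is contractible.

The spaces $\mathcal S_b$ of Case II are, up to rotation, the spaces $\mathcal S$ of Case I. The same argument therefore shows that $\mathcal S$ is contractible in Case II.

Finally, the action map
$$\mathcal S\times\widetilde{\mathrm{GL}}{}^+(2,\mathbb R)\longrightarrow\operatorname{Stab}(C)$$
is a local homeomorphism. It is surjective by Theorem 5.1. It is injective because no nonzero even shift preserves $\mathcal S$. So it is a homeomorphism. ∎

Together with Theorem 5.3, this proves Theorem 1.1.
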